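\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\title{Underspread operators and the Kailath--Bello criterion on locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kailath--Bello criterion asserts that operators whose spreading functions live on a fixed compact set of measure less than one can be stably recovered from their response to a single input. We determine all infinite second countable locally compact abelian groups on which this is true. They are the groups in which every quotient of two nested compact open subgroups is cyclic. In particular the criterion holds on $\R\times G$ for every $G$, and on $\Z^d$, $\T^d$ and $\Q_p$, but it fails on $\Q_p^2$, on the Walsh group and on $\Z\times\Z_2^2$. The main step is a construction of inputs on $\R\times F$, for an arbitrary finite abelian group $F$, by means of a Wronskian estimate. We also show that measure less than $1/2$ suffices on every group, and that $1/2$ is optimal.
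\end{abstract}
\maketitle

\section{Introduction}

A time-varying communication channel is modelled by a superposition of time-frequency shifts,
\begin{equation}\label{eq:spreading}
  S_\eta=\int \eta(z)\pi(z)\,dz .
\end{equation}
The spreading function $\eta$ is, up to a phase factor, the Fourier--Wigner transform of quantum harmonic analysis \cite{Werner}, and the operator is called \textit{underspread} when $\eta$ has small support. Underspread operators can be recovered from few measurements. For instance, they are determined by the diagonal of a Gabor matrix \cite{GP}, a fact which Skrettingland \cite{Skrettingland} interprets as a Wiener division lemma for convolutions over a lattice. Such measurements use one input for each lattice point.

The older question of Kailath \cite{Kailath} and Bello \cite{Bello} is whether \textit{one} input $g$ is enough. We call a compact subset $M$ of phase space \textit{identifiable} if there are $g\in S_0'$ and $C_1,C_2>0$ with
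\begin{equation}\label{eq:ident}
  C_1\|\eta\|_{L^2}\leq \|S_\eta g\|_{L^2}\leq C_2\|\eta\|_{L^2}\quad\text{ for all }\eta\in L^2(M).
\end{equation}
Counting degrees of freedom suggests that the critical measure of $M$ is one. On the real line this was proved for rectangles by Kozek and Pfander \cite{KP} and in general by Pfander and Walnut \cite{PW06,PW16}: compact sets of measure less than one are identifiable, and sets whose interior has measure greater than one are not. Pfander \cite{Pfander08} extended the result to channels with several inputs and outputs.

Like quantum harmonic analysis itself \cite{FG}, the problem and the count of degrees of freedom make sense on any locally compact abelian (LCA) group $G$. We say that $G$ satisfies the \textit{Kailath--Bello criterion} if every compact $M\subset G\times\widehat G$ with $|M|<1$ is identifiable. Finite cyclic groups do, by the theorems of Lawrence, Pfander and Walnut \cite{LPW} and Malikiosis \cite{M15} on Gabor frames of full spark. These theorems are what drives the proof on $\R$. Civan \cite{Civan} carried this method over to elementary LCA groups. It meets an obstacle there, because non-cyclic finite groups have no Gabor frames of full spark \cite{KPR,M18}. That does not decide the criterion, as the failure of full spark concerns sets of measure exactly one and concerns only one way of building $g$. Our main result decides it for all infinite groups.

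\begin{thm}\label{thm:main}
Let $G$ be an infinite second countable LCA group. The following are equivalent.
\begin{enumerate}[(i)]
\item Every compact set $M\subset G\times\widehat G$ with $|M|<1$ is identifiable.
\item $G_1/K$ is cyclic whenever $K\subset G_1$ are compact open subgroups of $G$.
\end{enumerate}
If some such quotient is isomorphic to $\Z_p\times\Z_p$ for a prime $p$, there are non-identifiable compact sets with measure arbitrarily close to $1-p^{-2}$.
\end{thm}

Here $\Z_p=\Z/p\Z$. A group with a factor $\R$ has no compact open subgroups, so it satisfies (ii). Thus the criterion fails on $\Z\times\Z_p^2$ and on $\T\times\Z_p^2$, but it holds on $\R\times\Z_p^2$. A single real variable removes every finite obstruction. The presence of a factor $\R$ is also decisive in Enstad's work on the Balian--Low theorem for LCA groups \cite{Enstad}.

In Section \ref{sec:reductions} we reduce the problem to the groups $F$ and $\R\times F$ with $F$ finite. The core of the paper is Section \ref{sec:real}, where we treat $\R\times F$. Full spark is not available there, and our input is a periodic sequence of short bursts of impulses placed at generic times. Letting these times coalesce turns identification into a question about the zeros of a polynomial curve, which a Wronskian answers. Counting zeros with a Wronskian is a classical idea in Diophantine approximation over function fields \cite{Kolchin}, and it has been used in a similar way to construct subspace designs \cite{GK}. Theorem \ref{thm:main} is proved in Section \ref{sec:classification}.

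Finally, in Section \ref{sec:half} we complement the classification by finding how badly the criterion can fail.

\begin{thm}\label{thm:half}
On every second countable LCA group, compact sets of measure less than $1/2$ are identifiable. On the compact group $\prod_{n\geq2}\Z_n$ there are non-identifiable compact sets with measure arbitrarily close to $1/2$.
\end{thm}

We end by noting the limits of these results. They concern compact sets, and the constants in \eqref{eq:ident} depend on the set. They do not settle the question of unbounded supports raised in \cite{Pfander13}. For a given group that violates (ii), we obtain in general only bounds for the critical measure.

\section{Conventions}

All groups are second countable LCA groups. Both $G$ and $\widehat G$ are written additively, and $\omega(x)$ is the value of the character $\omega$ at $x$. The annihilator of a subgroup $\Gamma$ is $\Gamma^\perp$. The phase space $\Xi(G)=G\times\widehat G$ carries the product of a Haar measure and its dual measure, which does not depend on the normalization. In particular, each point of $\Xi(F)$ has measure $1/|F|$ when $F$ is finite. The time-frequency shifts are
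\begin{equation*}
  \pi(t,\omega)\psi(x)=\omega(x)\psi(x-t).
\end{equation*}
For finite $F$ they are unitary matrices on $\C^F$, pairwise orthogonal for the Hilbert--Schmidt inner product.

We write $S_0'(G)$ for the dual of Feichtinger's algebra, see \cite{Feichtinger,Jakobsen}. We will use that the Fourier transform maps $S_0'(G)$ onto $S_0'(\widehat G)$, and that for an open subgroup $G_1$ the elements of $S_0'(G)$ are the bounded families in $S_0'(G_1)$ indexed by the cosets of $G_1$.

\section{Operators and changes of group}\label{sec:reductions}

\subsection{Operators with compactly supported spreading function}
Let $M\subset\Xi(G)$ be compact and $\eta\in L^2(M)$. The operator \eqref{eq:spreading} has the kernel $h(x,x-y)$, where
\begin{equation*}
  h(x,t)=\int_{\widehat G}\eta(t,\omega)\omega(x)\,d\omega,
\end{equation*}
and $\|S_\eta\|_{\HS}=\|\eta\|_{L^2}$. Since $\eta$ is integrable, \eqref{eq:spreading} defines $S_\eta g$ as a weak integral for every $g\in S_0'(G)$. It is part of \eqref{eq:ident} that $S_\eta g\in L^2(G)$.

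A \textit{comb} is a measure $g=\sum_{y\in Y}c_y\delta_y$ with $Y$ uniformly discrete and $(c_y)$ bounded. Combs belong to $S_0'(G)$, and Fubini's theorem gives
\begin{equation}\label{eq:comb}
  S_\eta g(x)=\sum_{y\in Y}c_y\,h(x,x-y)\quad\text{ for a.e. }x.
\end{equation}

Compact subsets of identifiable sets are identifiable. So are translates, as one sees by replacing $S_\eta$ with $\pi(z)S_\eta$. The Fourier transform conjugates $\pi(t,\omega)$ into $\omega(t)\pi(\omega,-t)$. Hence $M\subset\Xi(G)$ is identifiable if and only if its image in $\Xi(\widehat G)$ under $(t,\omega)\mapsto(\omega,-t)$ is.

\subsection{Open subgroups and compact quotients}
Let $K\subset G_1\subset G$ be subgroups with $K$ compact and $G_1$ open. The dual of $G_1/K$ is $K^\perp/G_1^\perp$, so there is a natural map
\begin{equation*}
  q:G_1\times K^\perp\to\Xi(G_1/K)
\end{equation*}
with compact kernel $K\times G_1^\perp$.

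\begin{lem}\label{lem:subquotient}
Let $M'\subset\Xi(G_1/K)$ be compact and $M=q^{-1}(M')$. Then $|M|=|M'|$, and $M$ is identifiable if and only if $M'$ is.
\end{lem}

\begin{proof}
Assume first that $K=\{0\}$. The equality of measures is Weil's formula. Let $r$ run through a set of representatives of $G/G_1$ containing $0$. For $\eta\in L^2(M)$ the operator $S_\eta$ preserves each $L^2(r+G_1)$. After translating back to $G_1$, it acts there with the spreading function
\begin{equation*}
  \eta_r(t,\omega|_{G_1})=\int_{G_1^\perp}\eta(t,\omega+\nu)\,(\omega+\nu)(r)\,d\nu .
\end{equation*}
The functions $\nu\mapsto\nu(r)$ form an orthonormal basis of $L^2(G_1^\perp)$. Therefore
\begin{equation}\label{eq:directsum}
  \eta\mapsto(\eta_r)_r\ \text{ is unitary from }L^2(M)\text{ onto }\bigoplus_r L^2(M').
\end{equation}
If $g\in S_0'(G)$ corresponds to the family $(g_r)$, then $S_\eta g$ corresponds to $(S_{\eta_r}g_r)$. So if $g$ identifies $M$, then $g_0$ identifies $M'$. If $g'$ identifies $M'$, the constant family $g_r=g'$ identifies $M$.

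The case $G_1=G$ follows by taking Fourier transforms, as $K^\perp$ is open in $\widehat G$. The general case is the composition of these two.
\end{proof}

Recall that a group is \textit{elementary} if it is isomorphic to $\R^a\times\Z^b\times\T^c\times F_0$ with $F_0$ finite. By the structure theorem for compactly generated groups \cite[Thm.~9.8]{HR}, this is the case when the group and its dual are both compactly generated.

\begin{lem}\label{lem:elementary}
Let $M\subset\Xi(G)$ be compact and $\epsilon>0$. There are $K\subset G_1$ as above, with $G_1/K$ elementary, and a compact $M'\subset\Xi(G_1/K)$ such that $M\subset q^{-1}(M')$ and $|M'|<|M|+\epsilon$.
\end{lem}

\begin{proof}
Choose neighbourhoods $V\subset G$ and $W\subset\widehat G$ of zero such that $M+V\times W$ lies in an open set of measure less than $|M|+\epsilon$. By the definition of the topology of $\widehat G$, the annihilator of any sufficiently large compact subset of $G$ is contained in $W$. Hence there is an open, compactly generated subgroup $G_1$ that contains the projection of $M$ to $G$ and has $G_1^\perp\subset W$.

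In the same way there is an open, compactly generated subgroup $L\subset\widehat G$ that contains the projection of $M$ to $\widehat G$ and has $K:=L^\perp\subset V\cap G_1$. Both $G_1/K$ and its dual $L/G_1^\perp$ are compactly generated. Put $M'=q(M)$. Then $q^{-1}(M')=M+K\times G_1^\perp$ has measure less than $|M|+\epsilon$.
\end{proof}

\subsection{Periodic combs}
The next lemma is the Zak transform argument of \cite{PW06,PW16}, see also \cite{Civan}. We allow one real variable to be left untouched.

\begin{lem}\label{lem:periodic}
Let $G''$ be $\{0\}$ or $\R$, and let $G'=\R^a\times\Z^b\times\T^c\times F_0$. For compact $M\subset\Xi(G''\times G')$ and $\epsilon>0$ there are a finite group $F$ and a compact $M_F\subset\Xi(G''\times F)$ with $|M_F|<|M|+\epsilon$, such that $M$ is identifiable whenever $M_F$ is identified by a comb. If $a=0$ and $F_0$ is cyclic, then $F$ can be chosen cyclic.
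\end{lem}

\begin{proof}
We choose lattices $\Gamma\subset\Gamma'$ in $G'$, a fundamental domain $D$ for $\Gamma'$, and a fundamental domain $E$ for $\Gamma^\perp$. This is done factor by factor, with a large prime $L$:
\begin{equation*}
\begin{array}{c|cccc}
 & \Gamma & \Gamma' & D & E\\ \hline
\R & L\Z & L^{-1}\Z & [0,1/L) & [0,1/L)\\
\Z & L\Z & \Z & \{0\} & [0,1/L)\\
\T & \{0\} & L^{-1}\Z/\Z & [0,1/L) & \{0\}\\
F_0 & \{0\} & F_0 & \{0\} & \{0\}
\end{array}
\end{equation*}
We use different primes in different factors, none of them dividing $|F_0|$. Then $F=\Gamma'/\Gamma$ is cyclic if $a=0$ and $F_0$ is cyclic.

The lattice $\Lambda=\Gamma'\times\Gamma^\perp$ has the fundamental domain $\square=D\times E$, of measure $1/|F|$. There is a quotient map $\lambda\mapsto\dot\lambda$ from $\Lambda$ onto $\Xi(F)$, with kernel $\Gamma\times\Gamma'^\perp$. For $\lambda\in\Lambda$ let $M_\lambda$ be the compact set of $z''\in\Xi(G'')$ such that $(z'',\lambda+\zeta)\in M$ for some $\zeta\in\overline\square$. As the primes grow, $\square$ shrinks to a point and the non-zero elements of $\Gamma\times\Gamma'^\perp$ leave every compact set. For large primes, the cover $\bigcup_\lambda M_\lambda\times(\lambda+\square)$ of $M$ therefore has measure less than $|M|+\epsilon$, and $\lambda\mapsto\dot\lambda$ is injective on $\{\lambda:M_\lambda\neq\emptyset\}$. The set $M_F=\bigcup_\lambda M_\lambda\times\{\dot\lambda\}$ has the same measure as this cover.

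Suppose that the comb $g_0=\sum_{y\in Y}\delta_y\otimes c_y$ identifies $M_F$, where $Y\subset G''$ and $c_y\in\C^F$. Define
\begin{equation*}
  g=\sum_{y\in Y}\sum_{\gamma\in\Gamma'}c_y(\gamma+\Gamma)\,\delta_{(y,\gamma)} .
\end{equation*}
For $\eta\in L^2(M)$ and $\zeta=(t_0,\omega_0)\in\square$, define $\eta^\zeta\in L^2(M_F)$ by
\begin{equation*}
  \eta^\zeta(z'',\dot\lambda)=\nu(t_0)\,\eta(z'',\zeta+\lambda)\quad\text{ for }\lambda=(\gamma,\nu)\text{ with }M_\lambda\neq\emptyset .
\end{equation*}
In \eqref{eq:comb}, split the integral over $\widehat{G'}$ into an integral over $E$ and a sum over $\Gamma^\perp$. For $t_0\in D$ and $x\in\Gamma'$ this gives, up to a normalizing constant,
\begin{equation*}
  S_\eta g(x'',t_0+x)=\int_E\omega_0(t_0+x)\,(S_{\eta^\zeta}g_0)(x'',x+\Gamma)\,d\omega_0 .
\end{equation*}
As $x$ runs through a coset of $\Gamma$, the functions $\omega_0\mapsto\omega_0(t_0+x)$ form an orthogonal basis of $L^2(E)$, all with the same norm. By Parseval's identity, $\|S_\eta g\|^2$ is a constant multiple of $\int_\square\|S_{\eta^\zeta}g_0\|^2\,d\zeta$. Since $\|\eta\|^2$ is a constant multiple of $\int_\square\|\eta^\zeta\|^2\,d\zeta$, the comb $g$ identifies $M$.
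\end{proof}

\section{Identification on $\R\times F$}\label{sec:real}

In this section $F$ is any finite abelian group, and $N=|F|$. Our goal is the following result.

\begin{thm}\label{thm:real}
Every compact $M\subset\Xi(\R\times F)$ with $|M|<1$ is identified by a comb.
\end{thm}

\subsection{Rank estimates}
Fix an integer $D\geq1$ and a non-empty set $\mathcal T\subset\{0,\dots,D-1\}\times\Xi(F)$. One should think of $b\in\{0,\dots,D-1\}$ as a discrete delay. Put
\begin{equation*}
  k=|\mathcal T|,\qquad \rho=\frac{N}{k+N^3}.
\end{equation*}
For $c_0,\dots,c_{D-1}\in\C^F$, define $\Phi(c_0,\dots,c_{D-1}):\C^{\mathcal T}\to\C^F$ by
\begin{equation*}
  \Phi(c_0,\dots,c_{D-1})u=\sum_{(b,s)\in\mathcal T}u_{b,s}\,\pi(s)c_b .
\end{equation*}
A map from $\C^{\mathcal T}$ to $\C^F$ has rank at most $N$, which is the fraction $N/k$ of the dimension of its domain. For large $k$ we can nearly attain this fraction on every subspace.

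\begin{lem}\label{lem:rank}
For each subspace $U\subset\C^{\mathcal T}$ there are $c_0,\dots,c_{D-1}$ such that $\rk\Phi(c_0,\dots,c_{D-1})|_U\geq\rho\dim U$.
\end{lem}

\begin{proof}
Let $\mathcal T_b=\{s:(b,s)\in\mathcal T\}$ and $V_b=\mathrm{span}\{\pi(s):s\in\mathcal T_b\}$. We regard $u\in\C^{\mathcal T}$ as a sequence of matrices $u_b\in V_b$, so that $\Phi u=\sum_bu_bc_b$. The spaces
\begin{equation*}
  U_b=\{u_b:u\in U,\ u_{b'}=0\text{ for all }b'<b\}
\end{equation*}
satisfy $\sum_b\dim U_b=\dim U$.

Choose $c_0,c_1,\dots$ in turn, and put $W_{-1}=0$ and $W_b=W_{b-1}+U_bc_b$. Whenever possible, choose $c_b$ so that $W_b\neq W_{b-1}$. Let $W=W_{D-1}$ and $w=\dim W$. For all but at most $w$ values of $b$, every matrix in $U_b$ has its range in $W$. For such $b$, the space $U_b$ is fixed by the orthogonal projection $X\mapsto P_WX$ on the space of matrices. Taking the trace of the compression of this projection to $V_b$, we get
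\begin{equation*}
  \dim U_b\leq\frac1N\sum_{s\in\mathcal T_b}\|P_W\pi(s)\|_{\HS}^2=\frac{w}{N}|\mathcal T_b| .
\end{equation*}
For the other values of $b$ we have $\dim U_b\leq N^2$. Hence $\dim U\leq wk/N+wN^2$, that is, $w\geq\rho\dim U$.

By construction there are $u^1,\dots,u^w\in U$, where $u^l$ has its first non-zero entry at some position $b_l$, such that the vectors $u^l_{b_l}c_{b_l}$ form a basis of $W$. As $\epsilon\to0$,
\begin{equation*}
  \epsilon^{-b_l}\,\Phi(c_0,\epsilon c_1,\dots,\epsilon^{D-1}c_{D-1})u^l\to u^l_{b_l}c_{b_l}.
\end{equation*}
So $\Phi(c_0,\epsilon c_1,\dots,\epsilon^{D-1}c_{D-1})|_U$ has rank at least $w$ for small $\epsilon>0$.
\end{proof}

Now fix an integer $P\geq1$. A \textit{burst} is a sequence $c=(c_n)_{-D<n<P}$ in $\C^F$. For $0\leq n<P$ we write
\begin{equation*}
  \Phi_n(c)=\Phi(c_n,c_{n-1},\dots,c_{n-D+1}).
\end{equation*}
The burst is \textit{good for $U$} if $\rk\Phi_n(c)|_U\geq\rho\dim U$ for all these $n$.

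\begin{lem}\label{lem:bursts}
For every $R$ there are bursts $c^1,\dots,c^R$ such that, for each subspace $U\subset\C^{\mathcal T}$, all but at most $k^2$ of them are good for $U$.
\end{lem}

\begin{proof}
Let $\mathcal X$ be the vector space of bursts. By Lemma \ref{lem:rank}, the bursts that are not good for a given $U$ form a finite union of proper algebraic subsets of $\mathcal X$. Let $\mathrm{Gr}_e$ be the Grassmannian of $e$-dimensional subspaces of $\C^{\mathcal T}$, which has dimension at most $k^2$. Consider the points of $\mathrm{Gr}_e\times\mathcal X^{k^2+1}$ at which none of the $k^2+1$ bursts is good for the subspace. They form an algebraic set of dimension at most
\begin{equation*}
  k^2+(k^2+1)(\dim\mathcal X-1)<\dim\mathcal X^{k^2+1}.
\end{equation*}
Its projection to $\mathcal X^{k^2+1}$ therefore lies in a proper algebraic subset. For a generic choice of $c^1,\dots,c^R$, no $k^2+1$ of the bursts lie in this subset, for any $e$.
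\end{proof}

\subsection{A zero estimate}
We now show that a vector of polynomials is determined by its values under these maps at almost the minimal number of points.

\begin{prop}\label{prop:zeros}
Let $c^1,\dots,c^R$ be as in Lemma \ref{lem:bursts}, and let $\xi\in\C\setminus\{0\}$ be such that $1,\xi,\dots,\xi^{P-1}$ are distinct. Assume that the positive integers $A$ and $m$ satisfy
\begin{equation}\label{eq:count}
  (R-k^2)P\rho\,m>A+RPk .
\end{equation}
Then there are non-zero complex numbers $z_{p,l}$, for $1\leq p\leq R$ and $1\leq l\leq m$, with the following property. If $u:\C\to\C^{\mathcal T}$ is a polynomial of degree less than $A$ and
\begin{equation}\label{eq:vanish}
  \Phi_n(c^p)\,u(z_{p,l}\xi^n)=0\quad\text{ for all }p,l\text{ and }0\leq n<P,
\end{equation}
then $u=0$.
\end{prop}

\begin{proof}
Suppose not. Pick non-zero $w_1,\dots,w_R$ such that the $RP$ points $w_p\xi^n$ are distinct. Let $z_{p,1},\dots,z_{p,m}$ be distinct and tend to $w_p$, and choose solutions of \eqref{eq:vanish} of norm one. A subsequence converges to a polynomial $u\neq0$ of degree less than $A$ such that $\Phi_n(c^p)u$ vanishes to order at least $m$ at $w_p\xi^n$.

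Let $U$ be the span of the values of $u$, and let $e=\dim U$. The coordinates of $u$ in a basis of $U$ are $e$ linearly independent polynomials. Their Wronskian $\mathcal W$ is thus a non-zero polynomial of degree at most $eA$. A change of basis only multiplies $\mathcal W$ by a non-zero constant.

Let $c^p$ be good for $U$, and let $r=\rk\Phi_n(c^p)|_U$, so that $\rho e\leq r\leq e$. In a suitable basis of $U$, there are $r$ coordinates of $u$ that vanish to order at least $m$ at $w_p\xi^n$. The Wronskian involves derivatives of order less than $e$, so it vanishes at this point to order at least
\begin{equation*}
  r(m-e)\geq\rho em-e^2 .
\end{equation*}
Summing over $R-k^2$ good bursts and over $n$, we find that
\begin{equation*}
  (R-k^2)P(\rho em-e^2)\leq eA .
\end{equation*}
Since $1\leq e\leq k$, this contradicts \eqref{eq:count}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}
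We divide the proof into four steps.

\subsubsection*{Step 1: the parameters}
After translating $M$, we can find $\Delta>0$, an integer $J$ and sets $\mathcal C_j\subset\{0,\dots,J-1\}\times\Xi(F)$ such that
\begin{equation*}
  M\subset\bigcup_{j=0}^{J-1}\ \bigcup_{(i,s)\in\mathcal C_j}[i\Delta,(i+1)\Delta)\times[j\Delta,(j+1)\Delta)\times\{s\}
\end{equation*}
and $\Delta^2\sum_j|\mathcal C_j|<N$. From now on $j$ runs through the indices with $\mathcal C_j\neq\emptyset$. For an integer $B$, put $\tau=\Delta/B$, $D=JB$ and
\begin{equation*}
  \mathcal T^j=\{(b,s):0\leq b<D,\ (\lfloor b/B\rfloor,s)\in\mathcal C_j\}.
\end{equation*}
Let $k_j=B|\mathcal C_j|$ and $\rho_j=N/(k_j+N^3)$. We fix $B$ so large that
\begin{equation*}
  \Delta\tau\sum_j\frac1{\rho_j}\leq\frac{\Delta^2}{N}\Big(\sum_j|\mathcal C_j|+\frac{JN^3}{B}\Big)<1 .
\end{equation*}
Next we fix $P$ and $R>\max_jk_j^2$ so large that
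\begin{equation*}
  \vartheta:=\Delta\tau\Big(1+\frac DP\Big)\sum_j\frac{R}{(R-k_j^2)\rho_j}<1 .
\end{equation*}
For a large integer $A$, let $m_j$ be the least integer satisfying \eqref{eq:count} for $k_j$ and $\rho_j$. Let $I$ be the disjoint union of the sets $I_j=\{1,\dots,R\}\times\{1,\dots,m_j\}$, and put $Q=A/\Delta$. As $A\to\infty$ we have $m_j=A/((R-k_j^2)P\rho_j)+O(1)$, and therefore $|I|(P+D)\tau=\vartheta Q+O(1)$. We fix $A$ such that
\begin{equation}\label{eq:room}
  |I|(P+D)\tau<Q .
\end{equation}
Let $\xi=e^{2\pi i\tau/Q}$. The numbers $1,\xi,\dots,\xi^{P-1}$ are distinct because $P\tau<Q$. For $\iota=(p,l)\in I_j$, let $c^\iota$ be the $p$-th burst given by Lemma \ref{lem:bursts} for $\mathcal T^j$.

\subsubsection*{Step 2: an injective matrix}
Consider vectors $u=(u_{\nu,b,s})$, where $jA\leq\nu<(j+1)A$ and $(b,s)\in\mathcal T^j$ for some $j$. We call these indices the $j$-th group of columns. For $z\in\C^I$ define a matrix $\mathbf M(z)$ by
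\begin{equation*}
  (\mathbf M(z)u)_{\iota,n}=\sum_{\nu,b,s}(z_\iota\xi^n)^\nu\,u_{\nu,b,s}\,\pi(s)c^\iota_{n-b}\in\C^F,\qquad \iota\in I,\ 0\leq n<P .
\end{equation*}
The rows with $\iota\in I_j$ form the $j$-th group of rows. We claim that $\mathbf M(z)$ is injective for some $z$.

By Proposition \ref{prop:zeros}, there is a $z^*$ for which the block formed by the $j$-th groups of rows and columns is injective for every $j$. (The common factor $(z_\iota^*\xi^n)^{jA}$ in each row is non-zero.) Delete rows so that each of these blocks becomes square and invertible. Let $\mathcal D(z)$ be the determinant of the square matrix that remains of $\mathbf M(z)$. It is a polynomial in $z$.

Substitute $z_\iota=\lambda^jz_\iota^*$ for $\iota\in I_j$, and take the Laplace expansion of $\mathcal D$ along the groups of rows. The term which assigns the set of columns $X_j$ to the $j$-th group is a constant times $\lambda$ to the power
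\begin{equation*}
  \sum_j\ j\sum_{(\nu,b,s)\in X_j}\nu .
\end{equation*}
If $X_j$ is not the $j$-th group of columns for all $j$, then there are $j<j'$ such that some column in $X_j$ has a larger $\nu$ than some column in $X_{j'}$. Exchanging these two columns increases the exponent. So the largest exponent occurs only for the product of the diagonal blocks, whose coefficient is non-zero. Hence $\mathcal D\not\equiv0$, which proves the claim.

\subsubsection*{Step 3: the comb}
By \eqref{eq:room}, there is a non-empty open set of $\theta\in\R^I$ for which the intervals
\begin{equation}\label{eq:intervals}
  \kappa Q+[\theta_\iota-D\tau,\theta_\iota+P\tau],\qquad \kappa\in\Z,\ \iota\in I,
\end{equation}
are pairwise disjoint. A non-zero polynomial cannot vanish on a non-empty open subset of the torus. We may therefore choose such a $\theta$ for which $\mathbf M:=\mathbf M\big((e^{2\pi i\theta_\iota/Q})_\iota\big)$ is injective. We define
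\begin{equation*}
  g=\sum_{\kappa\in\Z}\ \sum_{\iota\in I}\ \sum_{-D<n<P}\delta_{\kappa Q+\theta_\iota+n\tau}\otimes c^\iota_n .
\end{equation*}

\subsubsection*{Step 4: the estimates}
Let $\eta\in L^2(M)$ and $h_s(x,t)=\int_\R\eta(t,\omega,s)e^{2\pi i\omega x}\,d\omega$. We regard functions on $\R\times F$ as $\C^F$-valued functions on $\R$. If we abbreviate $g=\sum_{y\in Y}\delta_y\otimes c_y$, then \eqref{eq:comb} reads
\begin{equation}\label{eq:response}
  S_\eta g(x)=\frac1N\sum_{y\in Y}\sum_sh_s(x,x-y)\,\pi(s)c_y .
\end{equation}
Only the nodes with $0\leq x-y<D\tau$ contribute, and their number is bounded. Hence $\|S_\eta g\|^2$ is at most a constant times
\begin{equation*}
  \sum_s\int_0^{D\tau}\sum_{y\in Y}|h_s(y+t,t)|^2\,dt .
\end{equation*}
The functions $h_s(\cdot,t)$ have spectrum in $[0,J\Delta]$ and $Y$ is uniformly discrete. So the Plancherel--P\'olya inequality gives the upper bound in \eqref{eq:ident}.

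For the lower bound we use only the points
\begin{equation*}
  x=\kappa Q+\theta_\iota+n\tau+t_0,\qquad 0\leq n<P,\ 0\leq t_0<\tau ,
\end{equation*}
which are distinct for distinct $(\kappa,\iota,n,t_0)$. Since the intervals \eqref{eq:intervals} are disjoint, the nodes that contribute to \eqref{eq:response} at $x$ are $\kappa Q+\theta_\iota+(n-b)\tau$ for $0\leq b<D$. For $0\leq\omega_0<1/Q$ put
\begin{equation*}
  u_{\nu,b,s}(t_0,\omega_0)=e^{2\pi i\nu t_0/Q}\,\eta(t_0+b\tau,\ \omega_0+\nu/Q,\ s).
\end{equation*}
Since $\Delta=B\tau=A/Q$, this vanishes unless $(\nu,b,s)$ indexes a column of $\mathbf M$. Writing $\omega=\omega_0+\nu/Q$ in the definition of $h_s$, we obtain
\begin{equation*}
  S_\eta g(x)=\frac1N\int_0^{1/Q}e^{2\pi i\omega_0x}\,\big(\mathbf Mu(t_0,\omega_0)\big)_{\iota,n}\,d\omega_0 .
\end{equation*}
We apply Parseval's identity in $\kappa$, sum over $\iota$ and $n$, and integrate over $t_0$. If $\sigma>0$ is the smallest singular value of $\mathbf M$, this gives
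\begin{equation*}
  \|S_\eta g\|^2\geq\frac1{N^2Q}\int_0^\tau\!\!\int_0^{1/Q}\|\mathbf Mu(t_0,\omega_0)\|^2\,d\omega_0\,dt_0\geq\frac{\sigma^2}{NQ}\|\eta\|^2 .
\end{equation*}
This completes the proof. \qed

\begin{rem}
The real line is used in two ways. Delays can be subdivided, which makes $k_j$ large compared with the loss $N^3$ in Lemma \ref{lem:rank}. The positions $\theta_\iota$ can be varied continuously, which lets us pass from complex points $z_\iota$ to actual times. By Theorem \ref{thm:main}, the conclusion is false in general if $\R$ is replaced by $\Z$ or $\T$.
\end{rem}

\section{The classification}\label{sec:classification}

For cyclic groups we rely on the following theorem of Malikiosis \cite{M15}, proved earlier for prime order in \cite{LPW}.

\begin{thm}\label{thm:spark}
If $F$ is a finite cyclic group, there is a $c\in\C^F$ such that any $|F|$ of the vectors $\pi(s)c$, $s\in\Xi(F)$, are linearly independent.
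\end{thm}

This fails for all other finite abelian groups \cite{M18}. We need an explicit form of the failure. Let $F=\Z_p\times\Z_p$, so that $\Xi(F)=\Xi(\Z_p)\times\Xi(\Z_p)$. Let
\begin{equation*}
  V=(\Xi(\Z_p)\setminus\{0\})\times\{0\},
\end{equation*}
and fix a point $s_0=(0,s')$ with $s'\neq0$.

\begin{lem}\label{lem:dependent}
For every $c\in\C^F$, the $p^2$ vectors $\pi(s)c$ with $s\in V\cup\{s_0\}$ are linearly dependent.
\end{lem}

\begin{proof}
Regard $c$ as a $p\times p$ matrix. The non-trivial time-frequency shifts on $\C^p$ span the matrices of trace zero. Hence the vectors $\pi(s)c$ with $s\in V$ span $\{Xc:\tr X=0\}$. If $c$ is invertible, then
\begin{equation*}
  \pi(s_0)c=c\,\pi(s')^T=\big(c\,\pi(s')^Tc^{-1}\big)c
\end{equation*}
belongs to this span. Linear dependence is a closed condition, so it holds for all $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
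Assume (ii), and let $M$ be compact with $|M|<1$. By Lemmas \ref{lem:subquotient} and \ref{lem:elementary}, it suffices to identify a compact set $M'$ with $|M'|<1$ in the phase space of a group
\begin{equation*}
  G_1/K\cong\R^a\times\Z^b\times\T^c\times F_0 .
\end{equation*}
If $a\geq1$, we apply Lemma \ref{lem:periodic} with $G''=\R$ and then Theorem \ref{thm:real}. If $a=0$, the preimages of $\T^c$ and $\T^c\times F_0$ in $G_1$ are compact open subgroups of $G$ with quotient $F_0$. So $F_0$ is cyclic. Lemma \ref{lem:periodic} with $G''=\{0\}$ then reduces the problem to a set of fewer than $|F|$ points in $\Xi(F)$ with $F$ cyclic, and Theorem \ref{thm:spark} applies. This proves (i).

Assume now that (ii) fails. A non-cyclic finite abelian group contains $F=\Z_p\times\Z_p$ for some prime $p$. So there are compact open subgroups $K\subset G_1$ with $G_1/K\cong F$. It remains to prove the last statement of the theorem.

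Since $G$ is infinite, $G/K$ or $K$ is infinite. If $K$ is infinite, we replace $G$ by $\widehat G$ and the pair $K\subset G_1$ by $G_1^\perp\subset K^\perp$. The new pair again has quotient $F$, and $\widehat G/G_1^\perp\cong\widehat{G_1}$ is infinite. We may thus assume that $G/K$ is infinite. By Lemma \ref{lem:subquotient} we may also replace $G$ by $G/K$. So $G$ is now an infinite discrete group containing $F$, and $S_0'(G)=\ell^\infty(G)$.

Let $q:F\times\widehat G\to\Xi(F)$ be the natural map. Its fibres are cosets of the infinite compact group $F^\perp$. Hence $q^{-1}(s_0)$ contains compact sets $C$ of arbitrarily small positive measure. Put
\begin{equation*}
  M=q^{-1}(V)\cup C,\qquad\text{so that }|M|=1-p^{-2}+|C| .
\end{equation*}
Suppose that $g=(g_r)$ identifies $M$, where $(g_r)$ is a bounded family in $\C^F$ indexed by $G/F$. We use the decomposition \eqref{eq:directsum} for the set $q^{-1}(V\cup\{s_0\})$. Applying \eqref{eq:ident} to functions in $L^2(q^{-1}(V))$ with a single non-zero component, we see that the families $\{\pi(s)g_r\}_{s\in V}$ are linearly independent, with a lower Riesz bound that does not depend on $r$. By Lemma \ref{lem:dependent} we can therefore write
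\begin{equation*}
  \pi(s_0)g_r=\sum_{s\in V}a_{r,s}\,\pi(s)g_r\qquad\text{with }\sup_{r,s}|a_{r,s}|<\infty .
\end{equation*}
Take $0\neq\eta'\in L^2(C)$. Its components have the form $\beta_r\delta_{s_0}$ with $(\beta_r)\in\ell^2$. Let $\eta''\in L^2(q^{-1}(V))$ have the components $-\beta_r\sum_{s\in V}a_{r,s}\delta_s$. Then $\eta=\eta'+\eta''$ is a non-zero element of $L^2(M)$ and $S_\eta g=0$. This contradicts \eqref{eq:ident}.
\end{proof}

\begin{exmp}
The criterion holds on every group with a factor $\R$, such as the adeles of a number field. It holds on all connected groups and all torsion-free discrete groups, since these have at most one compact open subgroup. It holds on $\Q_p$, whose compact open subgroups have cyclic quotients.

It fails on $\Q_p^d$ for $d\geq2$, on the local fields $\mathbb F_p((t))$ and on the groups $\prod_{n\geq1}\Z_p$. In particular, in Walsh analysis there are sets of measure arbitrarily close to $3/4$ that no input identifies.
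\end{exmp}

\section{The constant $1/2$}\label{sec:half}

By Section \ref{sec:reductions}, the first part of Theorem \ref{thm:half} is a statement about matrices. The only properties of the time-frequency shifts that matter are unitarity and orthogonality.

\begin{prop}\label{prop:half}
Let $U_1,\dots,U_k$ be unitary $N\times N$ matrices with $\tr(U_i^*U_j)=0$ for $i\neq j$. If $k\leq N/2$, there is a $c\in\C^N$ such that $U_1c,\dots,U_kc$ are linearly independent.
\end{prop}

\begin{proof}
Let $V$ be the span of the $U_i$, and suppose that no such $c$ exists. Then the set of pairs $(X,c)$ with $0\neq X\in V$ and $Xc=0$ projects onto $\C^N$ with fibres of dimension at least one. So it has dimension at least $N+1$. Let $Z_r$ be the set of matrices of rank $r$ in $V$. The pairs with $X\in Z_r$ form a set of dimension $\dim Z_r+N-r$. Hence $\dim Z_r\geq r+1$ for some $r\geq1$.

Take a smooth point $X$ on a component of $Z_r$ of maximal dimension. Let $P_1$ and $P_2$ be the orthogonal projections onto $\ker X^*$ and $\ker X$, both of rank $N-r$. By differentiating the relation $X(t)c(t)=0$ along curves in $Z_r$, we see that the tangent space of $Z_r$ at $X$ lies in the kernel of the map
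\begin{equation*}
  L:V\to\C^{N\times N},\qquad L(Y)=P_1YP_2 .
\end{equation*}
This map is a contraction for the Hilbert--Schmidt norm. Moreover,
\begin{equation*}
  \|P_1U_iP_2\|_{\HS}^2=\tr(U_i^*P_1U_iP_2)\geq\tr P_1+\tr P_2-N=N-2r .
\end{equation*}
The matrices $N^{-1/2}U_i$ are an orthonormal basis of $V$, so $\rk L\geq\tr(L^*L)\geq k(1-2r/N)$. It follows that
\begin{equation*}
  r+1\leq\dim\ker L\leq 2rk/N ,
\end{equation*}
which forces $k>N/2$.
\end{proof}

\begin{rem}
A factor $2$ of the same kind separates the commutative and the non-commutative rank of a linear space of matrices \cite{FR}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Let $|M|<1/2$. Lemmas \ref{lem:subquotient}, \ref{lem:elementary} and \ref{lem:periodic} reduce the problem to a set of fewer than $|F|/2$ points in $\Xi(F)$, for some finite group $F$. Such a set is identifiable by Proposition \ref{prop:half}.

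For the second part, let $m=2^a\geq4$ and $F=\Z_2^a\times\Z_{m-2}$. The time-frequency shifts on $\Z_2^a$ are real matrices with $\pi(t,\omega)^T=\omega(t)\pi(t,\omega)$. Those with $\omega(t)=-1$ therefore form a basis of the skew-symmetric $m\times m$ matrices. Let $M\subset\Xi(\Z_2^a)\times\{0\}\subset\Xi(F)$ be the corresponding set. It has measure
\begin{equation*}
  |M|=\frac{m(m-1)/2}{m(m-2)}=\frac{m-1}{2(m-2)} ,
\end{equation*}
which tends to $1/2$ as $m\to\infty$.

An input on $F$ consists of $m-2$ vectors $g_1,\dots,g_{m-2}\in\C^m$, and the operators $S_\eta$ with $\eta\in L^2(M)$ apply one skew-symmetric matrix to all of them. Choose linearly independent $\alpha,\beta\in\C^m$ with $\alpha^Tg_i=\beta^Tg_i=0$ for every $i$. Then $\alpha\beta^T-\beta\alpha^T$ is non-zero and skew-symmetric, and it annihilates every $g_i$. So $M$ is not identifiable. Since $F$ is a quotient of $\prod_{n\geq2}\Z_n$, Lemma \ref{lem:subquotient} finishes the proof.
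\end{proof}

\end{document}
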